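\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\bight}{bight}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Ce}{\check{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
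\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Annihilators of local cohomology modules of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero local cohomology module of a hypersurface domain containing a field is faithful. Over an arbitrary regular local ring of mixed characteristic $(0,p)$, ramified or not, we show that the annihilator of a nonzero local cohomology module is either zero or has radical generated by a divisor of $p$. For locally complete intersection rings of any characteristic we solve Huneke's finite generation problem: a local cohomology module of the ring in positive degree is finitely generated only if it vanishes. The main tool is a version of Krull's height theorem for the Koszul cohomology of $\D$-modules. Examples show that faithfulness fails over Gorenstein domains, and that annihilators over ramified regular local rings need not be principal.
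\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Huneke's survey \cite{Hun} asks when a local cohomology module vanishes, when it is finitely generated, when it is Artinian, and when it has finitely many associated primes. It ties all four problems to that of finding the annihilator. Over a regular domain containing a field, every nonzero module $H^i_I(R)$ is faithful; see \cite{HK} for prime characteristic and \cite{Lyu93} for characteristic zero. Datta, Switala and Zhang \cite{DSZ} treated polynomial and power series rings over a DVR $(V,\pi V)$ of mixed characteristic. There the annihilator is $(0)$ or $(\pi^\ell)$. They also showed that the second case occurs, even in top degree, which answered a question of Hochster \cite[Question 6]{Hoc}. Their work leaves the following problem.

\begin{question}\label{main question}
What is the annihilator of $H^i_I(R)$ when $R$ is an arbitrary regular local ring? Over which singular rings are nonzero local cohomology modules still faithful?
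\end{question}

Faithfulness in all degrees is known for strongly $F$-regular domains \cite{BE}. Hochster and Jeffries \cite{HJ} proved it in top degree for domains of prime characteristic, provided that the cohomological dimension equals the arithmetic rank. The results that apply in all degrees can be traced to one principle: the annihilator is stable under the differential operators of $R$, and $R$ has very few stable ideals. This principle gives little over a general hypersurface. For instance, all powers of the maximal ideal of the cone over a smooth complex plane cubic are stable \cite{BGG}. Ramified regular rings present a similar difficulty. Indeed, Ma \cite{Ma} used the example of \cite{DSZ} to show that their local cohomology can have infinitely many associated primes and infinite Bass numbers.

Our first result shows that annihilators behave well in both settings.

\begin{bigthm}[Corollary \ref{faithful} and Theorem \ref{regular}]\label{A}
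Let $I$ be an ideal of a Noetherian ring $R$, and suppose that $H=H^i_I(R)$ is nonzero.
\begin{enumerate}[(a)]
\item If $R$ is a domain containing a field and its local rings are hypersurfaces, then $\Ann_R(H)=(0)$.
\item If $R$ is a regular local ring of mixed characteristic $(0,p)$, then either $\Ann_R(H)=(0)$ or the radical of $\Ann_R(H)$ is generated by a divisor of $p$.
\end{enumerate}
\end{bigthm}

Part (a) places no condition on the singularities of the hypersurface, on the characteristic, or on $i$. Our second result concerns complete intersections of arbitrary codimension, and settles the finite generation problem for them.

\begin{bigthm}[Theorem \ref{main} and Corollary \ref{fg}]\label{B}
Let $R$ be a locally complete intersection ring, and suppose that $H=H^i_I(R)$ is nonzero.
\begin{enumerate}[(a)]
\item If $i>0$, then $H$ is not finitely generated.
\item If $H$ is Artinian, then $\Ann_R(H)$ has height at most one. It has height zero if $R$ contains a field.
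\end{enumerate}
\end{bigthm}

The conclusion of (b) also holds if $H^{i-1}_I(R)$ or $H^{i+1}_I(R)$ vanishes, or if $R$ is $F$-pure. We have not been able to prove it for every local cohomology module of every complete intersection; see Question \ref{open}. As an application of (b), we extend the theorem of Huneke--Koh and Lyubeznik on $\Hom_R(R/I,H^i_I(R))$ to all regular rings (Corollary \ref{HunekeKoh}). Some restriction on the ring is needed for results of this kind, as the next theorem shows.

\begin{bigthm}[Examples \ref{all radicals}, \ref{nonprincipal} and \ref{Gorenstein}]\label{C}
\leavevmode
\begin{enumerate}[(a)]
\item Every radical permitted by Theorem \ref{A}(b) occurs after power series variables are adjoined to $R$.
\item For every prime $p$, some local cohomology module of a regular local ring
\[
\ZZ_p[[x,y,w_1,\dots,w_m]]/(p-xy)
\]
has the nonprincipal annihilator $(px,py)$.
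\item Over every algebraically closed field there is a graded normal Gorenstein domain of dimension four with a nonzero local cohomology module killed by the homogeneous maximal ideal.
\end{enumerate}
\end{bigthm}

We make no use of differential operators on $R$ itself. We write the completion of $R$ as $A/(f_1,\dots,f_c)$, with $A$ a power series ring. Then $H^i_I(R)$ is a Koszul cohomology module of a complex of $\D$-modules over $A$. For hypersurfaces this point of view appears in \cite{HNB,KZ} and in \cite{Ma}. What we add is a height theorem for the annihilators of such Koszul cohomology modules. Its proof passes to Matlis duals, so it is important that no holonomicity or finiteness condition is imposed on the $\D$-modules.

Section \ref{prelims} collects what we need about $\D$-modules. The height theorem is proved in \S\ref{koszul} and applied to local cohomology in \S\ref{ci}. The examples are constructed in \S\ref{examples}.

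\section{Preliminaries on $\D$-modules}\label{prelims}

Commutative rings are Noetherian throughout. A local ring is a \emph{complete intersection} (resp.\ a \emph{hypersurface}) if its completion is the quotient of a regular local ring by a regular sequence (resp.\ by a principal ideal). For a sequence $\ff=f_1,\dots,f_c$ and a module $N$, we write $N[\ff]$ for the submodule killed by all the $f_j$. We write $\Ce(\ff)$ for the \v{C}ech complex on $\ff$, and $\Ce(\ff;N)=\Ce(\ff)\otimes N$.

In this section and the next, $k$ is a perfect field. The ring $W$ is either $k$ or, when $k$ has characteristic $p>0$, the ring of Witt vectors $W(k)$. We put
\[
A=W[[x_1,\dots,x_n]],\qquad E=H^{\dim A}_{\fm}(A),\qquad N^\vee=\Hom_A(N,E),
\]
where $\fm$ is the maximal ideal of $A$. The Matlis duality functor $(-)^\vee$ is exact and preserves annihilators.

Let $Q$ be a prime of $A$. If $W=W(k)$ and $p\in Q$, set $\overline{A}_Q=A_Q/pA_Q$. In all other cases set $\overline{A}_Q=A_Q$. This is a regular local ring, and we denote its dimension by $\rho(Q)$. Thus $\rho(Q)$ is $\height Q-1$ in the first case and $\height Q$ otherwise. It follows that
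\begin{equation}\label{rho}
\rho(P)\leq \rho(Q)+\height(P/Q)\qquad\text{whenever } Q\subseteq P.
\end{equation}

We will use the following form of the Jacobian criterion.

\begin{lem}\label{Jacobian}
Let $y_1,\dots,y_h\in Q$ map to a regular system of parameters of $\overline{A}_Q$. Then the matrix $(\partial y_i/\partial x_j)$ has rank $h$ over the residue field $\kappa$ of $A_Q$.
\end{lem}

\begin{proof}
Let $v\in\kappa^n$ lie in the kernel of the matrix. The derivation $\theta=\sum v_j\,\partial/\partial x_j\colon A\to\kappa$ kills $W$ and the $y_i$, so it kills $Q$. It therefore induces a derivation of $\kappa$, which determines $v$. It suffices to show that these derivations form a space of dimension at most $n-h$.

If $\kappa$ has characteristic zero, then $A/Q$ is finite over a power series subring $W[[z_1,\dots,z_{n-h}]]$. By separability and the chain rule, $\theta$ is determined by the elements $\theta(z_i)$. If $\kappa$ has characteristic $p$, then $A/Q$ is finite over a power series subring $k[[z_1,\dots,z_{n-h}]]$. Since $k$ is perfect, $[\kappa:\kappa^p]=p^{n-h}$, so the space of all derivations of $\kappa$ has dimension $n-h$.
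\end{proof}

The ring $\D(A,W)$ is generated by $A$ and the divided power operators $\partial^{[\alpha]}=\frac{1}{\alpha!}\,\partial^\alpha/\partial x^\alpha$. Let $t=t_1,\dots,t_n$ be new variables, and let $T\colon A\to A[[t]]$ be the homomorphism $a(x)\mapsto a(x+t)=\sum_\alpha\partial^{[\alpha]}(a)t^\alpha$. We need only one piece of the structure of a $\D$-module.

\begin{defn}
A \emph{Taylor module} is an $A$-module $N$ with an additive map $\tau\colon N\to N[[t]]$ such that $\tau(u)$ has constant term $u$ and $\tau(au)=T(a)\tau(u)$ for all $a\in A$ and $u\in N$. A morphism of Taylor modules is an $A$-linear map that commutes with $\tau$.
\end{defn}

By the Leibniz rule, every $\D(A,W)$-module is a Taylor module with $\tau(u)=\sum_\alpha\partial^{[\alpha]}(u)t^\alpha$. The next lemma is the analogue of familiar facts about $\D$-modules; for Matlis duals compare \cite{Hel,Swi}.

\begin{lem}\label{closure}
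Kernels, cokernels, arbitrary products, localizations and Matlis duals of Taylor modules are Taylor modules in a functorial way. In particular, if $Z$ is a bounded complex of Taylor modules, then so are $Z^\vee$ and $\Ce(\ff;Z)$.
\end{lem}

\begin{proof}
This is clear for kernels, cokernels and products. For localizations put $\tau(u/s)=T(s)^{-1}\tau(u)$, which makes sense because $T(s)$ is a unit of $A_s[[t]]$. It follows that $E$ is a Taylor module.

To treat duals, extend $T$ to an automorphism of $A[[t]]$ fixing the $t_j$. For a Taylor module $N$, extend $\tau_N$ to $N[[t]]$ by $\sum u_\alpha t^\alpha\mapsto\sum\tau_N(u_\alpha)t^\alpha$. This map is $T$-semilinear. It is bijective, since it induces the identity on the associated graded module of the $t$-adic filtration. For $\varphi\in N^\vee$, the composite $\tau_E\circ\varphi\circ\tau_N^{-1}\colon N[[t]]\to E[[t]]$ is therefore $A[[t]]$-linear. Let $\tau(\varphi)$ be its restriction to $N$, viewed as an element of $\Hom_A(N,E[[t]])=N^\vee[[t]]$. Its constant term is $\varphi$, and $\tau(a\varphi)=T(a)\tau(\varphi)$. The construction is compatible with morphisms.
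\end{proof}

The last preliminary is a weak form of Kashiwara's theorem, in the spirit of \cite{Lyu93,Lyu00}.

\begin{lem}\label{Kashiwara}
Let $N$ be a Taylor module and $Q$ an associated prime of $N$. Let $y_1,\dots,y_h$ be as in Lemma \ref{Jacobian}. Then $\overline{A}_Q/(y_1^m,\dots,y_h^m)$ embeds in $N_Q$ for every $m\geq1$.
\end{lem}

\begin{proof}
Choose a nonzero $u\in N_Q$ killed by $Q$, and write $T(y_i)=y_i+F_i(t)$. By Lemma \ref{Jacobian}, the linear parts of the $F_i$ have an $h\times h$ minor that is a unit of $A_Q$. The formal inverse function theorem gives power series $t_1(z),\dots,t_n(z)\in A_Q[[z_1,\dots,z_h]]$ without constant term such that $F_i(t(z))=z_i$ for all $i$.

Substituting $t=t(z)$ in $\tau(u)$ yields a series $\sum_\alpha u_\alpha z^\alpha\in N_Q[[z]]$ with $u_0=u$. Since $T(y_i)\tau(u)=\tau(y_iu)=0$, this series is killed by $y_i+z_i$. In other words,
\[
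y_iu_\alpha=-u_{\alpha-e_i}\quad\text{if }\alpha_i>0,\qquad\qquad y_iu_\alpha=0\quad\text{if }\alpha_i=0.
\]
If $p\in Q$, then $p$ kills every $u_\alpha$, because $p\tau(u)=\tau(pu)=0$. Hence $1\mapsto u_{(m-1,\dots,m-1)}$ defines an $A_Q$-linear map $\overline{A}_Q/(y_1^m,\dots,y_h^m)\to N_Q$. It sends the socle generator $(y_1\cdots y_h)^{m-1}$ to $\pm u$, so it is injective.
\end{proof}

\section{The annihilator of the Koszul cohomology of a $\D$-module}\label{koszul}

For a complex $Z$ and a sequence $\ff$ with Koszul complex $K(\ff)$, put $H^j(\ff;Z)=H^j(\Hom_A(K(\ff),Z))$. The aim of this section is the following theorem.

\begin{thm}\label{height theorem}
Let $Z$ be a bounded complex of Taylor modules, for instance of $\D(A,W)$-modules. Let $\ff=f_1,\dots,f_c$ be any elements of $\fm$, and put $H=H^j(\ff;Z)$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $c\leq1$;
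\item $H$ is Artinian;
\item $H^{j-1}(\ff;Z)=0$ or $H^{j+1}(\ff;Z)=0$.
\end{enumerate}
Then $\rho(P)\leq c$ for every minimal prime $P$ of $\Ann_A(H)$.
\end{thm}

Write $\ff_s=f_1,\dots,f_s$. We will use three standard facts. First, there are exact sequences
\begin{equation}\label{les}
0\to H^{j-1}(\ff_{s-1};Z)/f_sH^{j-1}(\ff_{s-1};Z)\to H^j(\ff_s;Z)\to H^j(\ff_{s-1};Z)[f_s]\to0 .
\end{equation}
Second, self-duality of the Koszul complex gives
\begin{equation}\label{duality}
H^j(\ff_s;Z)^\vee\cong H^{s-j}(\ff_s;Z^\vee).
\end{equation}
Third, the cohomology of $\Ce(\ff_r;Z)$ is $(\ff_r)$-power torsion, and
\begin{equation}\label{cech}
H^j(\ff_s;\Ce(\ff_r;Z))\cong H^j(\ff_s;Z)\qquad\text{for } r\leq s,
\end{equation}
because Koszul cohomology vanishes on a complex on which one of the $f_i$ is invertible.

We begin with the submodules $N[\ff]$ of a single Taylor module.

\begin{lem}\label{kernels}
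Let $N$ be a Taylor module and $s\geq0$.
\begin{enumerate}[(a)]
\item Let $Q$ be a prime such that $N_Q[\ff_s]$ is nonzero and killed by a power of $Q$. Then $\rho(Q)\leq s$.
\item Every minimal prime $P$ of $\Ann_A(N[\ff_s])$ satisfies $\rho(P)\leq s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The prime $Q$ contains $\ff_s$ and is associated to $N$. Say that $Q^a$ kills $N_Q[\ff_s]$. By Lemma \ref{Kashiwara}, $Q^a$ kills the annihilator of $(\ff_s)$ in $\overline{A}_Q/(y_1^m,\dots,y_h^m)$ for every $m$. In this Artinian Gorenstein ring every ideal equals its double annihilator. Hence
\[
Q^a\overline{A}_Q\subseteq(\ff_s,y_1^m,\dots,y_h^m)\overline{A}_Q\qquad\text{for all }m.
\]
Krull's intersection theorem gives $Q^a\overline{A}_Q\subseteq(\ff_s)\overline{A}_Q$, and so $\dim\overline{A}_Q\leq s$.

(b) Put $J=\Ann_A(N[\ff_s])$. Let $N'$ be the product of copies of $N$ indexed by the elements of $N[\ff_s]$. Then $J$ kills $N'[\ff_s]$, and the element $(u)_{u\in N[\ff_s]}$ has annihilator exactly $J$. So $N'_P[\ff_s]$ is nonzero and killed by a power of $P$. Apply (a) to $N'$.
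\end{proof}

The next lemma is a variant, for torsion complexes, of the rigidity of Koszul homology \cite{AB}.

\begin{lem}\label{rigidity}
Let $Y$ be a complex of $A$-modules whose cohomology is $(\ff_r)$-power torsion. If $H^{b-1}(\ff_r;Y)=0$, then $H^b(\ff_r;Y)\cong H^b(Y)[\ff_r]$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By \eqref{les}, the module $H^{b-1}(\ff_{r-1};Y)$ is $f_r$-power torsion and $H^{b-1}(\ff_{r-1};Y)[f_r]=0$. Thus $H^{b-1}(\ff_{r-1};Y)=0$. Now \eqref{les} and the induction hypothesis give
\[
H^b(\ff_r;Y)\cong H^b(\ff_{r-1};Y)[f_r]\cong H^b(Y)[\ff_r].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{height theorem}]
By \eqref{cech} we may assume that the cohomology of $Z$ is $(\ff)$-power torsion. Let $P$ be a minimal prime of $J=\Ann_A(H)$. It contains $\ff$.

(a) If $c=0$, apply Lemma \ref{kernels}(b) to $H^j(Z)$. If $c=1$, then $H$ has the submodule $H^{j-1}(Z)/f_1H^{j-1}(Z)$ with quotient $H^j(Z)[f_1]$. Call their annihilators $J_1$ and $J_2$. Since $J_1J_2\subseteq J\subseteq J_1\cap J_2$, the prime $P$ is minimal over $J_1$ or over $J_2$. By Matlis duality, $J_1$ is also the annihilator of $H^{j-1}(Z)^\vee[f_1]$. So Lemma \ref{kernels}(b) applies in both cases.

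(c) If $H^{j-1}(\ff;Z)=0$, then $H\cong H^j(Z)[\ff]$ by Lemma \ref{rigidity}, and Lemma \ref{kernels}(b) applies. If $H^{j+1}(\ff;Z)=0$, then $H^{c-j-1}(\ff;Z^\vee)=0$ by \eqref{duality}. The case just proved then applies to $H^{c-j}(\ff;Z^\vee)\cong H^\vee$, whose annihilator is $J$.

(b) For $0\leq s\leq c$ put
\[
L_s=H^j(\ff_s;Z),\qquad N_s=L_s^\vee\cong H^{s-j}(\ff_s;Z^\vee).
\]
By \eqref{les}, the module $L_{s-1}$ is $f_s$-power torsion and $L_{s-1}[f_s]$ is a quotient of $L_s$. If $L_s$ is Artinian, it follows that $L_{s-1}$ is $\fm$-power torsion with socle of finite length, so it is Artinian too. As $L_c=H$ is Artinian, all the $N_s$ are finitely generated. Dualizing the surjections $L_s\to L_{s-1}[f_s]$ gives injections
\[
N_{s-1}/f_sN_{s-1}\hookrightarrow N_s .
\]
The module $(N_c)_P$ is nonzero of finite length. By descending induction we obtain $\dim\,(N_s)_P\leq c-s$ for all $s$.

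Now let $s$ be the least index with $(N_s)_P\neq0$. We claim that there is a Taylor module $N$ with
\begin{equation}\label{claim}
(N_s)_P\cong N_P[\ff_s].
\end{equation}
If $s=0$, take $N=N_0$. If $s>0$, put $Y=\Ce(\ff_{s-1};Z^\vee)$, $b=s-j$ and $N=H^b(Y)$. By \eqref{cech} and the choice of $s$,
\[
H^{b-1}(\ff_{s-1};Y_P)\cong(N_{s-1})_P=0 .
\]
Therefore \eqref{cech}, \eqref{les} and Lemma \ref{rigidity} give
\[
(N_s)_P\cong H^b(\ff_s;Y_P)\cong H^b(\ff_{s-1};Y_P)[f_s]\cong N_P[\ff_s],
\]
as claimed.

Choose a minimal prime $Q\subseteq P$ of the support of $(N_s)_P$. By \eqref{claim}, the module $N_Q[\ff_s]$ is nonzero of finite length, so $\rho(Q)\leq s$ by Lemma \ref{kernels}(a). Also $\height(P/Q)\leq\dim\,(N_s)_P\leq c-s$. Now \eqref{rho} gives $\rho(P)\leq c$.
\end{proof}

\section{Local cohomology of complete intersections}\label{ci}

Theorems \ref{A} and \ref{B} will follow from the next statement and its proof.

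\begin{thm}\label{main}
Let $I$ be an ideal of a ring $R$, and put $H=H^i_I(R)$. Let $\fp$ be a prime such that $H_\fp\neq0$ and $R_\fp$ is a complete intersection. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $R_\fp$ is regular, or is a hypersurface containing a field;
\item $H_\fp$ is an Artinian $R_\fp$-module;
\item $H^{i-1}_I(R)_\fp=0$ or $H^{i+1}_I(R)_\fp=0$;
\item $R_\fp$ has prime characteristic and is $F$-pure.
\end{enumerate}
If $R_\fp$ contains a field, then $\Ann_R(H)$ is contained in a minimal prime of $R$. Otherwise it is contained in a minimal prime of $R$, or in a prime of height one that contains the residue characteristic of $R_\fp$.
\end{thm}

We first treat quotients of the ring $A$ of \S\ref{prelims}, where more can be said.

\begin{prop}\label{complete case}
Let $R=A/(\ff)$, where $\ff=f_1,\dots,f_c$ is a regular sequence in $\fm$, and put $H=H^i_I(R)$. Assume that $c\leq1$, or that $H$ is Artinian, or that one of $H^{i\pm1}_I(R)$ vanishes, or that $W=k$ has prime characteristic and $R$ is $F$-pure. Let $P$ be a minimal prime of $\Ann_R(H)$. Then either $P$ has height zero, or $W=W(k)$ and $P$ is a height one prime containing $p$.
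\end{prop}

\begin{proof}
Identify $I$ and $P$ with their preimages in $A$, and put $J=\Ann_A(H)$. The height of $P$ in $R$ is $\height P-c$, so it is enough to prove that $\rho(P)\leq c$. Let $Z$ be the \v{C}ech complex of $A$ on generators of $I$. It is a bounded complex of Taylor modules that are flat over $A$. Since $K(\ff)$ is a self-dual resolution of $R$, we have $H^l_I(R)\cong H^{l+c}(\ff;Z)$ for all $l$. So the first three cases follow from Theorem \ref{height theorem}.

Suppose now that $R$ is $F$-pure. It is $F$-finite, so it has a Frobenius splitting $\varphi\colon F_*R\to R$. We first show that $J$ is radical, by an argument like that of \cite{BE}. Let $r\in R$ be such that $r^p$ kills $H$. Multiplication by $r$ on $R$ is the composite
\[
R\to F_*R\xrightarrow{F_*r^p}F_*R\xrightarrow{\ \varphi\ }R .
\]
The middle map is zero on $H^i_I(F_*R)=F_*H$. Hence $r$ kills $H$.

Next put $R'=A/(f_1^p,\dots,f_c^p)$. The Frobenius endomorphism of $A$ is finite free, and base change along it carries $H$ to $H^i_I(R')$. The annihilator of $H^i_I(R')$ is therefore $J^{[p]}$. On the other hand, the $(\ff)$-adic filtration of $R'$ has $c(p-1)+1$ nonzero quotients, and each is a free $R$-module. It follows that
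\[
J^{c(p-1)+1}\subseteq J^{[p]} .
\]
Localize at $P$, where $J$ becomes the maximal ideal. If $y_1,\dots,y_h$ is a regular system of parameters of $A_P$, then $(y_1\cdots y_h)^{p-1}\notin(y_1^p,\dots,y_h^p)$. Thus $h(p-1)\leq c(p-1)$, that is, $\rho(P)=h\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Cohen structure theorem, the completion of $R_\fp$ has the form $W_0[[x_1,\dots,x_n]]/(\ff)$. Here $W_0$ is a field if $R_\fp$ contains a field, and is a complete DVR with uniformizer $p$ otherwise. We may take $\ff$ to be a regular sequence \cite[Theorem 21.2]{Mat}, of length at most one in case (a). Choose a flat local extension $W_0\to W$, with $W$ as in \S\ref{prelims}, such that the maximal ideal of $W_0$ generates that of $W$ \cite[Theorem 29.1]{Mat}.

Put $R'=W[[x_1,\dots,x_n]]/(\ff)$. The map $R_\fp\to R'$ is faithfully flat, and $\fp R'$ is the maximal ideal of $R'$. Hence $H'=H^i_I(R')\cong H\otimes_RR'$ is nonzero, and hypotheses (b) and (c) pass to $R'$. So does (d): $F$-purity passes to the completion \cite[\S6]{HR}, and Fedder's criterion $(f_1\cdots f_c)^{p-1}\notin\fm^{[p]}$ \cite{Fed} is unaffected by extending the coefficient field. Thus Proposition \ref{complete case} applies to $H'$.

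Let $P$ be a minimal prime of $\Ann_{R'}(H')$. Its contraction to $R$ contains $\Ann_R(H)$, and has height at most $\height P$ by going down. This proves the theorem.
\end{proof}

\begin{cor}\label{faithful}
Let $R$ be a domain containing a field. Suppose that each local ring of $R$ is a hypersurface or an $F$-pure complete intersection. Then every nonzero module $H^i_I(R)$ is faithful. Consequently, if $H^i_I(R)\neq0$, then $H^i_I(M)\neq0$ for every $R$-module $M$ that has a nonzero map to $R$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main}(a),(d). For the second, multiplication by some nonzero $r\in R$ factors as $R\to M\to R$, and $r$ does not kill $H^i_I(R)$.
\end{proof}

For these rings, the second assertion is a form in all degrees of the persistence property conjectured for the top degree in \cite[\S3]{HJ}.

\begin{thm}\label{regular}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$, and suppose that $H=H^i_I(R)$ is nonzero. Then either $\Ann_R(H)=(0)$, or $\sqrt{\Ann_R(H)}=(h)$ for some divisor $h$ of $p$.
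\end{thm}

\begin{proof}
Form $R\to R'$ and $H'$ as in the proof of Theorem \ref{main}, with $c\leq1$. The ring $R'$ is regular. By faithful flatness, $\Ann_R(H)$ is the contraction of $J'=\Ann_{R'}(H')$. If $J'\neq(0)$, then Proposition \ref{complete case} shows that every minimal prime of $J'$ has height one and contains $p$. The same is true of the contractions of these primes. As $R$ is factorial, $\sqrt{\Ann_R(H)}$ is generated by a product of distinct prime factors of $p$.
\end{proof}

\begin{cor}\label{fg}
Let $R$ be a locally complete intersection ring and $i>0$. If $H^i_I(R)$ is finitely generated, then it is zero.
\end{cor}

\begin{proof}
Suppose that $H=H^i_I(R)$ is nonzero and finitely generated. After localizing at a minimal prime of its support, we may assume that $(R,\fp)$ is local and $H$ has finite length. Then $\Ann_R(H)$ is $\fp$-primary, so $\dim R\leq1$ by Theorem \ref{main}(b). It follows that $i=1$ and that $H^1_I(-)$ is right exact. Hence $H/\fp H\cong H^1_I(R/\fp)=0$, which contradicts Nakayama's lemma.
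\end{proof}

Let $\bight I$ denote the largest height of a minimal prime of $I$. For regular rings containing a field, the following result is due to Huneke and Koh \cite{HK} and Lyubeznik \cite{Lyu93}.

\begin{cor}\label{HunekeKoh}
Let $R$ be a regular ring, or a ring containing a field whose completed local rings are complete intersection domains. If $i>\bight I$ and $\Hom_R(R/I,H^i_I(R))$ is finitely generated, then $H^i_I(R)=0$.
\end{cor}

\begin{proof}
Suppose that $H=H^i_I(R)\neq0$. Localize at a minimal prime of the support of $H$ and complete. This does not increase $\bight I$. Now $(R,\fp)$ is a complete local domain, of dimension $d$ say, and $\Hom_R(R/I,H)$ has finite length. So $H$ is Artinian. Its Matlis dual $N$ is finitely generated and $N/IN$ has finite length, so $I+\Ann_R(H)$ is $\fp$-primary.

The ideal $I$ is not $\fp$-primary, since $i>\bight I$ would then force $H=0$. Hence $\Ann_R(H)\neq(0)$. By Theorem \ref{main}(b), $R$ does not contain a field, so it is regular, and $\Ann_R(H)$ lies in a principal prime ideal. It follows that $\dim R/I=1$. Thus $\bight I=d-1$ and $i\geq d$. Then $H=0$ by the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Har}, a contradiction.
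\end{proof}

\section{Examples}\label{examples}

The example of \cite{DSZ} comes from torsion in the homology of the real projective plane. To obtain other annihilators we use a more flexible construction, based on the Mayer--Vietoris complex of an arrangement (compare \cite{AGZ}).

Let $B$ be a ring and $a_1,a_2\in B$. For $\sigma\subseteq\{1,2\}$, let $\Ce_\sigma$ be the \v{C}ech complex of $B$ on the elements $a_l$ with $l\in\sigma$. Let $K$ be a simplicial complex on a finite set $V$, with $V\notin K$. Attach a subset $\sigma_v\subseteq\{1,2\}$ to each $v\in V$, and put $\sigma_G=\bigcup_{v\in G}\sigma_v$ for $G\subseteq V$. Form the total complex
\[
C=\bigoplus_{G\subseteq V,\ G\notin K}\Ce_{\sigma_G}[\,|G|-1\,].
\]
Besides the \v{C}ech differentials, its differential consists of the projections $\Ce_{\sigma_G}\to\Ce_{\sigma_{G\setminus v}}$, with the simplicial signs, for those $v\in G$ such that $G\setminus v\notin K$.

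Suppose that $K$ has $N$ facets. For each facet $F$ take a set $w_F$ of six variables, and let $w$ be the set of all $6N$ variables. Put
\[
R=B[[w]],\qquad P_v=(a_l: l\in\sigma_v)+\sum_{F\not\ni v}(w_F),\qquad I=\bigcap_{v\in V}P_v .
\]

\begin{lem}\label{realization}
For $j\geq-3$, the annihilator of $H^{6N+j}_I(R)$ is $\Ann_B(H^j(C))R$.
\end{lem}

\begin{proof}
Put $P_G=\sum_{v\in G}P_v$, and let $\mathscr{I}$ be an injective resolution of $R$. The total complex
\[
\bigoplus_{\emptyset\neq G\subseteq V}\Gamma_{P_G}(\mathscr{I})[\,|G|-1\,]
\]
is quasi-isomorphic to $\Gamma_I(\mathscr{I})$. Indeed, on the injective hull of $R/\fp$ it gives the chain complex of the simplex on $\{v:P_v\subseteq\fp\}$, tensored with that injective hull.

The terms with $G\in K$ form a subcomplex. Such a set $G$ lies in a facet $F$, and the variables $w_F$ do not occur among the generators of $P_G$. So $P_G$ has at most $6N-4$ generators, and the subcomplex has no cohomology in degrees above $6N-4$.

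If $G\notin K$, then $P_G=(a_l:l\in\sigma_G)+(w)$. The complex of injectives $\Gamma_{(w)}(\mathscr{I})$ has cohomology only in degree $6N$. Hence the quotient complex is quasi-isomorphic to $C\otimes_BH^{6N}_{(w)}(R)[-6N]$. The module $H^{6N}_{(w)}(R)$ is free over $B$ on the monomials in $w$ with all exponents negative. So for $j\geq-3$ we have
\[
H^{6N+j}_I(R)\cong H^j(C)\otimes_BH^{6N}_{(w)}(R).
\]
A power series in $w$ kills this module if and only if all of its coefficients kill $H^j(C)$.
\end{proof}

We write $C_*(\Delta,L)$ for the relative chain complex of a subcomplex $L$ of a simplex $\Delta$, with $r$-chains in cohomological degree $-r$. If the reduced homology of $L$ is $\ZZ/m$, concentrated in degree one, then $C_*(\Delta,L)\simeq(\ZZ/m)[2]$. This is the case for a triangulation of the Moore space $S^1\cup_mD^2$.

\begin{example}\label{all radicals}
Let $B$ be a regular local ring of mixed characteristic $(0,p)$, and let $h$ be a nonunit dividing $p$. Let $K$ triangulate $S^1\cup_pD^2$, let $\Delta$ be the simplex on its vertices, and take $a_1=h$ and $\sigma_v=\{1\}$ for all $v$. Then
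\[
C=\Ce(h)\otimes_\ZZ C_*(\Delta,K)\simeq\Ce(h;B/pB)[2].
\]
So $H^{-2}(C)=\Gamma_{(h)}(B/pB)\cong B/(h')$, where $h'$ is the product, with multiplicities, of those prime factors of $p$ that divide $h$. By Lemma \ref{realization}, the annihilator of $H^{6N-2}_I(R)$ is $(h')$. It has the same radical as $(h)$.
\end{example}

\begin{example}\label{nonprincipal}
Let $S=\ZZ_p[[x,y]]$, $g=p-xy$ and $B=S/(g)$. The rings $B$ and $R=B[[w]]$ are regular. Choose simplicial complexes $K_2\subseteq K_1$ with reduced homology $\ZZ/p^2$ and $\ZZ/p$ respectively, both in degree one, such that the inclusion is surjective on homology. For example, take the simplicial mapping cylinder of a simplicial approximation of a map $S^1\cup_{p^2}D^2\to S^1\cup_pD^2$ that is the identity on $S^1$.

Let $\Delta$ be the simplex on the vertices of $K_1$. Add two vertices $v_1,v_2$, and put
\[
K=\Delta\cup(v_1*K_1)\cup(v_2*K_1)\cup(v_1*v_2*K_2).
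\]
Take $a_1=x$, $a_2=y$, $\sigma_{v_1}=\{1\}$, $\sigma_{v_2}=\{2\}$, and $\sigma_v=\emptyset$ for all other $v$. We claim that
\[
\Ann_R\bigl(H^{6N-3}_I(R)\bigr)=(px,py).
\]

We have $C=C_S\otimes_SB$, where $C_S$ is the complex of flat $S$-modules obtained by the same construction over $S$. Up to shifts, $C_S$ is the total complex of
\[
\Ce(x,y)\otimes_\ZZ C_*(\Delta,K_2)\longrightarrow\bigl(\Ce(x)\oplus\Ce(y)\bigr)\otimes_\ZZ C_*(\Delta,K_1).
\]
It is therefore quasi-isomorphic to the total complex of
\[
\Ce(x,y;S/p^2S)\longrightarrow\Ce(x;S/pS)\oplus\Ce(y;S/pS),
\]
in which the last terms of the three \v{C}ech complexes lie in degree $-2$. Each of the three has cohomology only at its last term. So $C_S$ has cohomology only in degree $-2$, where it is the cokernel of the last differential:
\[
M=S_{xy}\big/\bigl(S+pS_x+pS_y+p^2S_{xy}\bigr).
\]
Consequently $H^{-3}(C)\cong M[g]$.

Note that $p^2M=0$, that $pM\cong H^2_{(x,y)}(S/pS)$ with socle generator $p/xy$, and that $M/pM=S_{xy}/(S+pS_{xy})$. If $u\in M[g]$, then $xyu=pu$. So the image of $u$ in $M/pM$ is killed by $xy$, and $u\in a/xy+pM$ for some $a\in S$. Hence $pu=ap/xy$. On the other hand, $u=1/xy+p/(xy)^2$ lies in $M[g]$ and has $pu=p/xy$. Thus $p\cdot M[g]$ is isomorphic to the residue field of $B$.

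Finally, $M[g]$ contains $(pM)[xy]$. This is the injective hull of the residue field over $B/pB=\FF_p[[x,y]]/(xy)$, and its annihilator in $B$ is $pB$. So an element of $B$ kills $M[g]$ if and only if it has the form $pr$ with $r\in(x,y)B$. The claim now follows from Lemma \ref{realization}.
\end{example}

Thus the principality of annihilators proved in \cite{DSZ} does not extend to all regular local rings, and the radical in Theorem \ref{regular} cannot be omitted. Our last example uses Schoen's fiber products of rational elliptic surfaces \cite{Sch}.

\begin{example}\label{Gorenstein}
Work over an algebraically closed field. Choose two smooth divisors $S_1,S_2\subset\PP^1\times\PP^2$ of bidegree $(1,3)$. We require that their projections to $\PP^1$ have smooth generic fibers, and that no point of $\PP^1$ has a singular fiber in both. Then
\[
X=S_1\times_{\PP^1}S_2\subset\PP^1\times\PP^2\times\PP^2
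\]
is a smooth connected threefold, and $\omega_X\cong\OO_X$ by adjunction. The projection $\pi\colon X\to\PP^1$ is flat, and each fiber is a product of two plane cubics. Put $L=\OO_X(1,1,1)$ and $R=\bigoplus_{m\geq0}H^0(X,L^m)$, a normal domain of dimension four.

For $m>0$, the sheaf $L^m$ has no higher cohomology on the fibers. Since plane curves are projectively normal, $\pi_*L^m$ is a quotient of a sum of copies of $\OO_{\PP^1}(m)$. So $H^1(X,L^m)=H^2(X,L^m)=0$ for $m>0$, and also for $m<0$ by Serre duality. The K\"unneth formula gives $\pi_*\OO_X=\OO_{\PP^1}$ and $R^1\pi_*\OO_X=\OO_{\PP^1}(-1)^{\oplus2}$. Hence $H^1(X,\OO_X)=0$, and $H^2(X,\OO_X)=0$ by duality. Therefore $R$ is Cohen--Macaulay. It is Gorenstein because $\omega_X$ is trivial.

Let $I$ be the homogeneous ideal of the fiber over $\infty$, and put $\mathbb{A}^1=\PP^1\setminus\{\infty\}$. Then
\[
H^2_I(R)\cong\bigoplus_{m\in\ZZ}H^1(\pi^{-1}(\mathbb{A}^1),L^m)\cong\bigoplus_{m\in\ZZ}\Gamma(\mathbb{A}^1,R^1\pi_*L^m).
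\]
For $m\neq0$, the sheaf $\OO(m)$ on a plane cubic has cohomology only in degree $0$ or only in degree $1$, according to the sign of $m$. So $L^m$ has no $H^1$ on any fiber of $\pi$, and $R^1\pi_*L^m=0$. The summand with $m=0$ is nonzero. Thus $H^2_I(R)$ is a nonzero module concentrated in degree zero, and it is killed by the homogeneous maximal ideal.
\end{example}

Between hypersurfaces and Gorenstein rings, one case remains undecided.

\begin{question}\label{open}
Is every nonzero local cohomology module of a locally complete intersection domain containing a field faithful?
\end{question}

By Theorem \ref{main}, a counterexample $H^i_I(R)$ would have to fail all four conditions (a)--(d) at every prime in its support.

\end{document}
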